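\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\op}{\operatorname}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tP}{\widetilde{\Psi}}
\newcommand{\Sph}{S_{\operatorname{ph}}}
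\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\ac}{\mathfrak{a}}

\begin{document}

\title{Resolvents and spectra of Bochner Laplacians\\ with arbitrary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles proved that the resolvent of the Bochner Laplacian of a high power $L^k$ of a line bundle is a semiclassical Heisenberg pseudodifferential operator, provided that the curvature is nondegenerate. We remove this assumption. For any curvature and any elliptic Heisenberg operator of positive integer order, we determine exactly where the resolvent is a Heisenberg operator, we establish a functional calculus for symbols of any order, and we find the optimal rate of convergence of the spectrum. For Bochner Laplacians with a scalar potential, in any bounded interval, the eigenvalues are within $\bigo(k^{-1/2})$ of the limit spectrum and the limit spectrum is within $\bigo(k^{-1/3})$ of the eigenvalues. Both exponents are sharp.
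\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and $L\to M$ a Hermitian line bundle with a unitary connection $\nabla$ of curvature $\frac1i\om$. The Bochner Laplacian $\Delta_k=\frac12\nabla^*\nabla$ of $L^k$ is a Schr\"odinger operator with magnetic field $k\om$. Its eigenvalues of size $k$ govern the holomorphic Morse inequalities \cite{De}, and the Landau levels of $M$ when $\om$ is symplectic \cite{FaTs,Ko1,Ch_spec}.

To study them, Charles \cite{Ch} introduced the semiclassical Heisenberg pseudodifferential operators. His main theorem says that when $\om$ is symplectic and compatible with $g$, the resolvent of $k^{-1}\Delta_k$ and the projectors onto its eigenvalue clusters are operators of this kind. He extended it to elliptic Heisenberg differential operators, still for symplectic $\om$. The reason for this assumption is that the symbols at each point then form a copy of the Weyl algebra, and can be inverted there.

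In this paper nothing is assumed on $\om$. Its rank may vary, it may vanish to any order, and $n$ may be odd.

\subsection*{Resolvent and functional calculus}

Fix an auxiliary Hermitian bundle $E\to M$. We write $\Psi^m$ for the space $\Psi^m_{\op{Heis}}(L,\nabla;E)$ of \cite{Ch}, whose definition is recalled in Section \ref{sec:comp}. An element $P\in\Psi^m$ is a family $(P_k)_{k\geqslant1}$ of operators acting on $\Ci(M,L^k\otimes E)$. It has a principal symbol $\si$, which is a polyhomogeneous symbol of order $m$ on $T^*M$ with values in $\op{End}E$. We call $P$ elliptic if $\si(x,\xi)$ is invertible for large $\xi$, with inverse in $\bigo(|\xi|^{-m})$. The basic example is
\begin{gather}\label{eq:H}
H_k=k^{-1}\Delta_k+V,\qquad V\in\Ci(M,\R),
\end{gather}
which has order $2$ and symbol $\frac12|\xi|^2+V$.

To a symbol $a$ on $T_x^*M$ is attached the operator $a^\nabla$ of $T_xM$ with Schwartz kernel
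\begin{gather}\label{eq:model}
e^{-\frac i2\om_x(X,Y)}\,a^\vee(X-Y),
\end{gather}
where $a^\vee$ is the inverse Fourier transform of $a$. The product $\sharp$ of symbols is defined by $(a\sharp b)^\nabla=a^\nabla b^\nabla$. The \emph{model operator} of $P$ at $x$ is the closure in $L^2(T_xM,E_x)$ of $\si_x^\nabla$, where $\si_x=\si(x,\cdot)$. For \eqref{eq:H} it is the Schr\"odinger operator with constant field $\om_x$ and constant potential $V(x)$. Set
$$\Si=\bigcup_{x\in M}\spec(\si_x^\nabla).$$
A function $f\in\Ci(\R)$ is called polyhomogeneous of order $s\in\R$ if $f(\la)\sim\sum_{j\geqslant0}c_j^\pm|\la|^{s-j}$ as $\la\to\pm\infty$, and these expansions can be differentiated.

\begin{theo}\label{theo:main}
Let $\om$ be arbitrary, and let $P\in\Psi^m$ be elliptic, with $m$ a positive integer.
\begin{enumerate}
\item The set $\Si$ is closed, and for any $z\in\C$ the following are equivalent:
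\begin{enumerate}
\item $z\notin\Si$;
\item there is $Q\in\Psi^{-m}$ such that $Q_k=(P_k-z)^{-1}$ for large $k$;
\item along some subsequence, $P_k-z$ is invertible and its inverse is uniformly bounded on $L^2$.
\end{enumerate}
In this case the model operators of $Q$ are the $(\si_x^\nabla-z)^{-1}$.
\item Assume that each $P_k$ is formally self-adjoint. For any polyhomogeneous $f$ of order $s\in\R$, the family $(f(P_k))$ belongs to $\Psi^{ms}$, and its model operators are the $f(\si_x^\nabla)$. In particular, if $I$ is an interval with no endpoint in $\Si$, then $(1_I(P_k))$ belongs to $\Psi^0$, and to $\Psi^{-\infty}$ when $I$ is bounded.
\end{enumerate}
\end{theo}

For $P=k^{-1}\Delta_k$ with $\om$ and $g$ compatible, we have $\Si=\frac n2\cdot\frac12+\N$, and we recover \cite[Theorem 1.1]{Ch}. The second assertion also covers the real powers of positive operators. It is the right substitute for the description of cluster projectors, because clusters do not survive degeneracy: if $M$ is connected and $\om$ is degenerate at one point, then $\Si$ has no compact component (Proposition \ref{prop:nocluster}).

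\subsection*{Convergence of the spectrum}

The implication from (c) to (a) has a sharp quantitative form. Set
$$d_k(z)=\|(P_k-z)^{-1}\|^{-1},\qquad d(z)=\inf_{x\in M}\|(\si_x^\nabla-z)^{-1}\|^{-1},$$
with the convention that $\|T^{-1}\|^{-1}=0$ when $T$ is not invertible.

\begin{theo}\label{theo:rate}
Let $P$ be as in Theorem \ref{theo:main}, not necessarily self-adjoint. Uniformly for $z$ in a compact subset of $\C$,
$$d_k(z)^2=d(z)^2+\bigo(k^{-\frac13}).$$
If $\om$ has constant rank, the remainder is $\bigo(k^{-\frac12})$. Both exponents are optimal.
\end{theo}

For self-adjoint $P$, $d_k(z)$ and $d(z)$ are the distances from $z$ to $\spec P_k$ and to $\Si$. Taking $z$ in a gap of $\Si$, we see that the edges of the gap are approached by eigenvalues at the rate $k^{-1/3}$. Taking $z$ in $\Si$ or in $\spec P_k$, we see that in any bounded interval each of these two sets is within $\bigo(k^{-1/6})$ of the other. The exponent $\frac16$ is attained by a Dirac operator (Section \ref{sec:examples}). Schr\"odinger operators behave better.

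\begin{theo}\label{theo:schro}
Let $\om$ be arbitrary and $H_k$ be given by \eqref{eq:H}. For any $\la_1\in\R$ there is $C>0$ such that for all $k$ and all $\la\leqslant\la_1$,
\begin{align}
\la\in\spec H_k\quad&\Longrightarrow\quad\dist(\la,\Si)\leqslant Ck^{-\frac12},\label{eq:outer}\\
\la\in\Si\quad&\Longrightarrow\quad\dist(\la,\spec H_k)\leqslant Ck^{-\frac13}.\label{eq:inner}
\end{align}
Both exponents are optimal, even for $V=0$.
\end{theo}

\begin{rem} $ $

1. That Heisenberg operators form an algebra for any $\om$ was announced in \cite{Ch} and proved by Charles in \cite{Ch_alg}. We give a short proof because we need seminorm estimates and the form of the lower order terms. For Bochner--Schr\"odinger operators and Schwartz functions $f$, Kordyukov \cite{Ko2} obtained a full expansion of the kernel of $f(H_k)$ for any curvature. That case of the second assertion of Theorem \ref{theo:main} is essentially his.

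2. For symplectic $\om$, Charles \cite[Theorem 1.2]{Ch_spec} proved \eqref{eq:outer} and \eqref{eq:inner}, both with $k^{-1/2}$; Kordyukov \cite{Ko1} had \eqref{eq:outer} with $k^{-1/4}$. For general $\om$, the method of Helffer and Mohamed \cite{HeMo} locates the first eigenvalue with an error $k^{-1/4}$ from below and $k^{-1/3}$ from above. Theorem \ref{theo:schro} replaces the first of these by the optimal $k^{-1/2}$, and extends the second to every bounded part of $\Si$. Our proof needs $V$ to be scalar. For matrix potentials and degenerate $\om$ we only have the rates of Theorem \ref{theo:rate}.

3. We invert symbols by Beals' commutator method, which was adapted to magnetic fields in \cite{IMP}. The functional calculus combines the Helffer--Sj\"ostrand formula with Seeley's treatment of complex powers \cite{Se}. The proof of Theorem \ref{theo:rate} is inspired by the work of Bellissard \cite{Be} and of Cornean and Purice \cite{CoPu} on spectral edges of magnetic operators on $\R^n$.
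\qed
\end{rem}

\subsubsection*{Outline of the paper}
Section \ref{sec:comp} deals with composition and Section \ref{sec:inverse} with the inversion of symbols. Section \ref{sec:resolvent} contains the proof of Theorem \ref{theo:main}, except for the implication from (c) to (a), which is proved with Theorem \ref{theo:rate} in Section \ref{sec:norm}. Theorem \ref{theo:schro} is proved in Section \ref{sec:schro}. All the optimality statements are proved in Section \ref{sec:examples}.

\section{Composition}\label{sec:comp}

\subsubsection*{Symbols and operators}

Throughout, $h=k^{-1/2}$, and symbols are matrix valued. We denote by $S^m$ the space of smooth functions on $\R^n_x\times\R^n_\xi$ with $|\partial_x^\al\partial_\xi^\ga a|\leqslant C_{\al\ga}\jap{\xi}^{m-|\ga|}$, and by $\Sph^m$ its polyhomogeneous elements. The larger space $S^m_0$ is defined by the bounds $C_{\al\ga}\jap\xi^m$. We use the same notation for symbols on $T^*M$ and for symbols independent of $x$.

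Let $\tS^m$ be the space of families $a(h)$ such that for every $N\geqslant0$,
$$a(h)=\sum_{\ell<N}h^\ell a_\ell+h^Nr_N(h),\qquad a_\ell\in S^{m-\ell},\quad r_N(h)\text{ bounded in }S^{m-N}.$$
We call the $a_\ell$ the coefficients of $a$. The suprema over $h$ of the seminorms of the $r_N(h)$ make $\tS^m$ a Fr\'echet space.

Let $\be$ be a real one-form on $\R^n$, either compactly supported or linear, and $\om=d\be$. We denote by $\Op_\be(a)$ the family of operators with kernels
\begin{gather}\label{eq:kernel}
e^{ik\int_{[y,x]}\be}\;h^{-n}\,a^\vee\Bigl(h,x,\frac{x-y}{h}\Bigr),
\end{gather}
the inverse Fourier transform being taken in $\xi$. By a chart we mean a convex coordinate chart $U$ of $M$ with unitary frames of $L$ and $E$. The frame $s$ of $L$ satisfies $\nabla s=-i\be\otimes s$, and we assume that $\be$ extends to $\R^n$ as above.

A family of smooth kernels is negligible if all its $\mathcal C^N$ norms are $\bigo(k^{-\infty})$; the corresponding operators are called residual. A family $P$ belongs to $\tP^m$ if its kernel is negligible away from the diagonal and if, for any chart $U$ and $\chi\in\Ci_0(U)$, we have $\chi P\chi=\Op_\be(a)$ with $a\in\tS^m$. At points near which $\chi=1$, the coefficients $a_\ell$ do not depend on $\chi$. We call them the coefficients of $P$ in $U$. The first one is the principal symbol.

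The space $\Psi^m$ consists of the $P\in\tP^m$ with polyhomogeneous coefficients. This is the definition of \cite{Ch}. The phase used there differs from the one in \eqref{eq:kernel} by $k\,\bigo(|x-y|^3)$, which changes neither the class nor the principal symbol \cite[Lemma 3.3]{Ch}. That lemma and the coordinate invariance of semiclassical operators do not use polyhomogeneity. So finitely many charts suffice, and $\tP^m$ is a Fr\'echet space for the seminorms of the local symbols and those of the negligible part. The adjoint of $P\in\Psi^m$ is in $\Psi^m$, with symbol $\si^*$.

Choose finitely many charts $U_j$ and $\rho_j,\chi_j\in\Ci_0(U_j,[0,1])$ with $\sum\rho_j^2=1$ and $\chi_j=1$ near $\op{supp}\rho_j$. For a symbol $b$ on $T^*M$, set
\begin{gather}\label{eq:Op}
\Op(b)=\sum_j\rho_j\Op_{\be_j}(\chi_j^2b)\,\rho_j .
\end{gather}
This is a continuous map $S^m\to\tP^m$. It is a right inverse of the principal symbol, and $\Op(1)=\op{id}$. An element of $\tP^m$ with zero principal symbol is in $h\tP^{m-1}$.

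\subsubsection*{The product}

For $t\in[0,1]$ and symbols $a,b$, define the oscillatory integral
\begin{gather*}
C_t(a,b)(x,\xi)=\frac1{(2\pi)^{2n}}\int e^{i(u\cdot\eta+v\cdot\zeta)}e^{i\Phi_t}\,a(x,\xi+\eta)\,b(x-tu,\xi+\zeta)\,du\,dv\,d\eta\,d\zeta,\\
\Phi_t(x,u,v)=-\int_{0\leqslant s'\leqslant s\leqslant1}\om_{x-t(su+s'v)}(u,v)\,ds\,ds'.
\end{gather*}
It is a form of the magnetic Moyal product, cf.\ \cite{IMP}. Set $C^{(l)}=\frac1{l!}\partial_t^lC_t|_{t=0}$.

\begin{lemme}\label{lem:product}
\begin{enumerate}
\item The maps $C_t:S_0^m\times S_0^p\to S_0^{m+p}$ and $\partial_t^lC_t:S^m\times S^p\to S^{m+p-l}$ are continuous, uniformly in $t$.
\item $\Op_\be(a)\Op_\be(b)=\Op_\be(C_h(a,b))$, and $C_0(a,b)=a\sharp b$.
\item $a\sharp b\sim\sum_j\frac1{j!}\bigl[(\frac i2\om_x(\partial_\xi,\partial_\eta))^ja(x,\xi)b(x,\eta)\bigr]_{\eta=\xi}$. The remainder after $N$ terms is a continuous bilinear map $S^m\times S^p\to S^{m+p-2N}$.
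\item $C^{(l)}(a,b)$ is a finite sum of terms $c(x)\,\partial_\xi^\al a\,\sharp\,\partial_\xi^\ga\partial_x^\delta b$ with $|\al|+|\ga|\geqslant l$. Moreover
\begin{gather}\label{eq:leibniz}
\partial_x(a\sharp b)=\partial_xa\,\sharp\,b+a\,\sharp\,\partial_xb+\tfrac i2\sum_{j,l}(\partial_x\om_{jl})\,\partial_{\xi_j}a\,\sharp\,\partial_{\xi_l}b.
\end{gather}
\end{enumerate}
\end{lemme}

\begin{proof}
Each derivative of $e^{i\Phi_t}$ is bounded by a power of $\jap{u,v}$. Consider the integral with $e^{i\Phi_t}$ replaced by any function with this property, for $a\in S_0^m$ and $b\in S_0^p$. By Peetre's inequality, each derivative of the amplitude is bounded by $\jap\xi^{m+p}\jap{\eta,\zeta}^{|m|+|p|}$ times a power of $\jap{u,v}$, and this power only depends on the number of derivatives in $(u,v)$. We first integrate by parts in $(u,v)$ to get integrability in $(\eta,\zeta)$. This costs a fixed power of $\jap{u,v}$. We then integrate by parts in $(\eta,\zeta)$ to get integrability in $(u,v)$. So the integral is $\bigo(\jap\xi^{m+p})$, with a constant controlled by finitely many seminorms.

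Derivatives in $(x,\xi)$ give integrals of the same kind. Taking $l$ derivatives in $t$ gives such integrals with an additional monomial in $(u,v)$ of degree at least $l$. By integration by parts, this monomial turns into $\xi$-derivatives of $a$ and $b$. This proves the first assertion. At $t=0$ we have $\Phi_0=-\frac12\om_x(u,v)$, and the same computation gives the fourth one. The third one follows from the Taylor formula for $e^{i\Phi_0}$.

For the second assertion, let $x'=x-hu$ and $y=x'-hv$. By Stokes' formula,
$$k\Bigl(\int_{[y,x']}\be+\int_{[x',x]}\be-\int_{[y,x]}\be\Bigr)=\Phi_h(x,u,v).$$
Composing the kernels \eqref{eq:kernel} gives the result for symbols compactly supported in $\xi$, and the general case follows by approximation. The same computation with the kernels \eqref{eq:model} gives $C_0=\sharp$.
\end{proof}

The statements about $\sharp$ only use that $\om_x$ is a smooth family of antisymmetric forms, so $x$ can be any parameter.

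\begin{prop}\label{prop:comp}
Composition is continuous from $\tP^m\times\tP^p$ to $\tP^{m+p}$, and it maps $\Psi^m\times\Psi^p$ to $\Psi^{m+p}$. In a chart, the coefficients of the product are
\begin{gather}\label{eq:coeff}
c_\ell=\sum_{i+j+l=\ell}C^{(l)}(a_i,b_j),
\end{gather}
where $a_i$, $b_j$ are those of the factors. In particular $c_0=a_0\sharp b_0$.
\end{prop}

\begin{proof}
For operators $\Op_\be(a)$ and $\Op_\be(b)$, insert the expansions of $a$ and $b$ in $C_h(a,b)$ and apply the Taylor formula in $t$. Lemma \ref{lem:product} gives the remainder estimates and the polyhomogeneity of the $c_\ell$. With a fine partition of unity, a general product is a sum of such local products and of products with a residual factor. The latter are residual, with continuous estimates, because $\Op_\be(a)_k$ is an ordinary pseudodifferential operator whose symbol seminorms grow polynomially in $k$.
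\end{proof}

For a family $T$, let $|T|_N=\sup_kk^N\|T_k\|_{\mathcal C^N(M^2)}\in[0,\infty]$, where $T_k$ also denotes the kernel.

\begin{lemme}\label{lem:remainder}
\begin{enumerate}
\item $\sup_k\|T_k\|_{L^2\to L^2}$ is a continuous seminorm on $\tP^{-1}$.
\item Given $N$, for $J$ large, $|h^JT|_N$ is a continuous seminorm on $\tP^{-J}$.
\item Each continuous seminorm on $\tP^m$ is bounded by $C|T|_N$ for some $N$.
\item $|TBT'|_N\leqslant C\,|T|_N\,|T'|_N\,\sup_k\|B_k\|_{L^2\to L^2}$.
\end{enumerate}
\end{lemme}

\begin{proof}
For $b\in S^{-1}$ we have the standard bounds \cite[Chapter VI, \S4]{St}
\begin{gather}\label{eq:L1}
|\partial_x^\al b^\vee(x,u)|\leqslant C_{\al,N}\,|u|^{\frac12-n}\jap u^{-N},
\end{gather}
so the first assertion follows from Schur's test. For a symbol of order less than $-n-N$, the kernel \eqref{eq:kernel} is $\mathcal C^N$ and each derivative costs at most a factor $k$. This gives the second one. Conversely, a local symbol $a$ is recovered from the kernel by a Fourier transform, and each derivative or factor $\xi$ costs a fixed power of $k$. So any given seminorm of $h^{-N'}a$ in $S^{m-N'}$ is bounded by $C|T|_N$ for $N$ large. If it is finite, then $r_{N'}=h^{-N'}a$, and the third assertion follows. For the last one, write the kernel of $T_kB_kT'_k$ at $(x,y)$ as the pairing of $T_k(x,\cdot)$ with $B_kT'_k(\cdot,y)$.
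\end{proof}

\section{Inverse of a symbol}\label{sec:inverse}

We first work on a single fibre $\R^n$, with an antisymmetric form $A$ in place of $\om_x$. All constants are uniform for bounded $A$, whatever its rank.

By \cite[Lemma 6.3]{Ch}, $a^\nabla$ is the Weyl quantization of $a(\xi-\frac12A(X,\cdot))$. So for $a\in S_0^m$ it preserves $\mathcal S$ and $\mathcal S'$, and its formal adjoint is $(a^*)^\nabla$. The Calder\'on--Vaillancourt theorem and Beals' converse estimate \cite[Theorem 4.23 and Section 8.1]{Zw} give, for some $N_0$ and all $a\in\mathcal S'$,
\begin{gather}\label{eq:beals}
\|a^\nabla\|\leqslant C\max_{|\al|\leqslant N_0}\|\partial^\al a\|_{L^\infty},\qquad
\|a\|_{L^\infty}\leqslant C\max_{|\al|\leqslant N_0}\|(\partial^\al a)^\nabla\|.
\end{gather}

Let $a\in\Sph^m$ be elliptic, with $m>0$. By Lemma \ref{lem:product} and asymptotic summation, there is $q\in\Sph^{-m}$ with
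$$q\sharp a=1-r,\qquad a\sharp q=1-r',\qquad r,r'\in\mathcal S.$$
If $a$ and $A$ depend smoothly on a parameter, so do $q$, $r$, $r'$. Let $D$ be the space of the $u\in L^2$ with $a^\nabla u\in L^2$. Since $u=q^\nabla a^\nabla u+r^\nabla u$, for any $b\in S^m$ we have
\begin{gather}\label{eq:elliptic}
\|b^\nabla u\|\leqslant C(\|a^\nabla u\|+\|u\|),\qquad u\in D.
\end{gather}
So $D$ is the same for all elliptic symbols of order $m$. Approximating $a^\nabla u$ and $u$ by Schwartz functions in the same identity shows that $\mathcal S$ is dense in $D$ for the graph norm. Hence $D$ is the domain of the closure of $a^\nabla$, and this closure is self-adjoint when $a$ is Hermitian.

\begin{lemme}\label{lem:inverse}
If $a^\nabla:D\to L^2$ has an inverse $T$, then $T=\tau^\nabla$ with $\tau\in\Sph^{-m}$ and $a\sharp\tau=\tau\sharp a=1$. Moreover
\begin{gather}\label{eq:tau}
\|\partial^\al\tau\|_{L^\infty}\leqslant C_\al\,\|T\|\,\Bigl(1+\max_{1\leqslant|\ga|\leqslant|\al|+N_0}\|(\partial^\ga a)^\nabla T\|\Bigr)^{|\al|+N_0}.
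\end{gather}
\end{lemme}

\begin{proof}
An operator $\mathcal S\to\mathcal S'$ has a kernel of the form \eqref{eq:model} if and only if it commutes with the magnetic translations $u\mapsto e^{\frac i2A(Z,X)}u(X-Z)$. This holds for $a^\nabla$, hence for $T$. So $T=\tau^\nabla$ with $\tau\in\mathcal S'$.

Conjugating by $e^{it\cdot X}$, $t\in\R^n$, translates symbols. So $\tau(\cdot+t)^\nabla$ is the inverse of $a(\cdot+t)^\nabla:D\to L^2$, that is
$$\tau(\cdot+t)^\nabla=T\bigl(a(\cdot+t)^\nabla T\bigr)^{-1}.$$
By \eqref{eq:elliptic}, $a(\cdot+t)^\nabla T$ is a norm-smooth function of $t$, equal to the identity at $t=0$. Differentiating at $t=0$, we find that $(\partial^\al\tau)^\nabla$ is a linear combination of products of $T$ by at most $|\al|$ factors $(\partial^\ga a)^\nabla T$. With \eqref{eq:beals} this gives \eqref{eq:tau}, so $\tau\in S_0^0$.

Finally $Ta^\nabla q^\nabla=q^\nabla$ reads
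\begin{gather}\label{eq:tauq}
\tau=q+\tau\sharp r'.
\end{gather}
By Lemma \ref{lem:product}, $\tau\sharp r'\in S_0^{-N}$ for all $N$, so it is a Schwartz function.
\end{proof}

\begin{prop}\label{prop:family}
Let $A(x)$ and the elliptic symbol $a(x,\cdot)\in\Sph^m$ depend smoothly on a parameter $x$. The set of $x$ such that $a(x,\cdot)^\nabla$ is invertible is open. Over this set, the $\sharp$-inverse $\tau(x,\xi)$ is a polyhomogeneous symbol of order $-m$, smooth in $x$, and
\begin{gather}\label{eq:dtau}
\partial_x\tau=-\tau\,\sharp\Bigl(\partial_xa\,\sharp\,\tau+\tfrac i2\sum_{j,l}(\partial_xA_{jl})\,\partial_{\xi_j}a\,\sharp\,\partial_{\xi_l}\tau\Bigr).
\end{gather}
\end{prop}

\begin{proof}
Write $\sharp_x$ for the product defined by $A(x)$. If $a(x_0)$ has the inverse $\tau_0$, then $a(x)\sharp_x\tau_0$ and $\tau_0\sharp_xa(x)$ tend to $1$ in $S^0$ as $x\to x_0$. By \eqref{eq:beals}, $a(x)^\nabla$ is invertible for $x$ near $x_0$, with a uniformly bounded inverse. By \eqref{eq:elliptic}, \eqref{eq:tau} and \eqref{eq:tauq}, $\tau(x)$ is locally bounded in $S^{-m}$. The identity
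$$\tau(x)-\tau(x')=\tau(x)\,\sharp_x\bigl(a(x')\sharp_{x'}\tau(x')-a(x)\sharp_x\tau(x')\bigr)$$
and \eqref{eq:leibniz} show first that $\tau$ is locally Lipschitz with values in $S^{-m}$, then that it is differentiable and satisfies \eqref{eq:dtau}. By induction on \eqref{eq:dtau} it is smooth. It is polyhomogeneous by \eqref{eq:tauq}.
\end{proof}

Now let $\si$ be the symbol of an elliptic $P\in\Psi^m$, with $m$ a positive integer. Apply the proposition to $\si-z$, with parameter $(x,z)$. Since $M$ is compact, $\Si$ is closed. For $z\notin\Si$, the $\sharp$-inverse $\tau(z)$ of $\si-z$ is in $\Sph^{-m}$ over $M$, and $d(z)>0$.

A family indexed by $z\in\C\setminus\R$ will be called \emph{tempered} in a Fr\'echet space if each of its seminorms is bounded by $C\theta(z)^N$ for some $C$ and $N$, where $\theta(z)=\jap z/|\op{Im}z|$. Continuous multilinear maps preserve this property.

Assume that $\si$ is Hermitian, and let $G(z)=(\si-z)^{-1}$ be the pointwise matrix inverse. For real $\la$ we have $\jap\la/|\la-z|\leqslant2\theta(z)$. So $G$ is tempered in $S^{-m}$ and $\jap zG$ is tempered in $S^0$. The same holds for the $\sharp$-inverse.

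\begin{lemme}\label{lem:tempered}
If $\si$ is Hermitian, then $\tau(z)$ is tempered in $S^{-m}$ and $\jap z\tau(z)$ is tempered in $S^0$.
\end{lemme}

\begin{proof}
We first estimate the $\xi$-derivatives, uniformly in $x$. The operator $T=(\si_x^\nabla-z)^{-1}$ has norm at most $\theta(z)/\jap z$. By \eqref{eq:elliptic} for $\si_x$, $\|(\partial^\ga\si_x)^\nabla T\|\leqslant C_\ga\theta(z)$. So by \eqref{eq:tau}, $\jap z\tau$ is tempered in $S_0^0$. The symbol
$$e=1-(\si-z)\sharp G=\si G-\si\sharp G$$
is tempered in $S^{-2}$, and $\tau=G+\tau\sharp e$. Iterating,
$$\tau=\sum_{j<N}G\,\sharp\,e^{\sharp j}+\tau\,\sharp\,e^{\sharp N}.$$
The terms of the sum satisfy the claimed estimates. The last term, multiplied by $\jap z$, is tempered in $S_0^{-2N}$, so it satisfies any given one of them when $N$ is large. The $x$-derivatives are then estimated by induction from \eqref{eq:dtau}, in which $z$ only occurs through $\tau$.
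\end{proof}

\section{Resolvent and functional calculus}\label{sec:resolvent}

Let $P\in\Psi^m$ be elliptic. Each $P_k$ is an elliptic operator of order $m$, which we consider with domain the Sobolev space $H^m$. For $z\notin\Si$, set $Q_0=\Op(\tau(z))$. By Proposition \ref{prop:comp},
\begin{gather}\label{eq:R}
(P-z)Q_0=1-hR,\qquad Q_0(P-z)=1-hR',\qquad R,R'\in\Psi^{-1}.
\end{gather}

\begin{proof}[Proof that (a) implies (b) and (c) in Theorem \ref{theo:main}]
Let $Q\in\Psi^{-m}$ be an asymptotic sum of $\sum_jh^jQ_0R^j$. It is a right inverse of $P-z$ modulo residual operators. There is a left inverse as well, so $(P-z)Q=1-S$ and $Q(P-z)=1-S'$ with $S$, $S'$ residual. For large $k$, $S_k$ and $S'_k$ have norm at most $\frac12$. Then $P_k-z$ is invertible, with a uniformly bounded inverse, and
\begin{gather}\label{eq:res}
(P-z)^{-1}=Q+QS+S'(P-z)^{-1}S.
\end{gather}
The last two terms are residual by Lemma \ref{lem:remainder}. This proves (b), and the statement on the model operators. Finally (b) implies (c) by Lemma \ref{lem:remainder}.
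\end{proof}

For the rest of this section each $P_k$ is self-adjoint, so $\si$ is Hermitian. For non-real $z$, \eqref{eq:res} holds for all $k$, and $(P-z)^{-1}\in\Psi^{-m}$.

\begin{prop}\label{prop:tempered}
The family $\jap z(P-z)^{-1}$ is tempered in $\tP^0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tempered}, $\jap zQ_0$ is tempered in $\tP^0$. Since $\Op(1)=\op{id}$, we have $hR=\Op(\si\sharp\tau)-P\Op(\tau)$. So $R$ is the image of $\tau(z)\in S^{-m}$ by a continuous linear map independent of $z$, and it is tempered in $\tP^{-1}$. The same holds for $R'$. By \eqref{eq:R}, for any $J$,
$$(P-z)^{-1}=Q_0\sum_{j<J}(hR)^j+\sum_{j<J}(hR')^jQ_0(hR)^J+(hR')^J(P-z)^{-1}(hR)^J.$$
After multiplication by $\jap z$, the first two terms are tempered in $\tP^0$. Fix a seminorm of $\tP^0$. Since $\jap z\|(P_k-z)^{-1}\|\leqslant\theta(z)$, Lemma \ref{lem:remainder} bounds this seminorm of $\jap z$ times the last term by a power of $\theta(z)$, provided that $J$ is large.
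\end{proof}

Let $s<0$ and let $f\in\Ci(\R)$ satisfy $f^{(j)}=\bigo(\jap\la^{s-j})$ for all $j$. Such a function has an extension $\tilde f$ to $\C$ with $|\bar\partial\tilde f(z)|\leqslant C_N\jap z^{s-1}\theta(z)^{-N}$ for all $N$, and for any self-adjoint operator $T$,
\begin{gather}\label{eq:HS}
f(T)=\frac1\pi\int_\C\bar\partial\tilde f(z)\,(T-z)^{-1}\,d\mu(z),
\end{gather}
where $\mu$ is the Lebesgue measure \cite[Appendix C.2]{DeGe}. The resolvent of $P$ is continuous in $z$ with values in $\tP^0$, by the resolvent identity. By Proposition \ref{prop:tempered}, the integral \eqref{eq:HS} for $T=P$ converges in $\tP^0$. So
\begin{gather}\label{eq:fP}
f(P)\in\tP^0,\quad\text{with model operators }f(\si_x^\nabla).
\end{gather}
To find the order of $f(P)$, we describe the coefficients $q_\ell(z)$ of $(P-z)^{-1}$ in a chart. All estimates below are locally uniform in $x$.

For $\nu\in\Z$, a \emph{word} of weight $\nu$ is a pointwise product
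$$c_0\,G\,c_1\,G\cdots G\,c_r,\qquad r\geqslant1,$$
where the $c_i$ are polyhomogeneous symbols of integer orders, independent of $z$, whose orders add up to at most $m(r-1)+\nu$. Let $\mathcal W^\nu$ be the space of families which, for every $N$, are the sum of finitely many words of weight $\nu$ and of a remainder whose product with $\jap z$ is tempered in $S^{-N}$.

\begin{lemme}\label{lem:words}
For any $\ell$, $q_\ell\in\mathcal W^{-\ell}$.
\end{lemme}

\begin{proof}
If $q\in\mathcal W^\nu$, then $\jap zq$ is tempered in $S^\nu$. Since $\partial G=-G(\partial\si)G$, we have $\partial_xq\in\mathcal W^\nu$ and $\partial_\xi q\in\mathcal W^{\nu-1}$. Also $Gq\in\mathcal W^{\nu-m}$. By Lemma \ref{lem:product}, if $c\in\Sph^p$ with $p\in\Z$, then $c\sharp q\in\mathcal W^{\nu+p}$ and $C^{(l)}(c,q)\in\mathcal W^{\nu+p-l}$. Likewise the operator
$$Kq=G\,(\si q-\si\sharp q)$$
maps $\mathcal W^\nu$ to $\mathcal W^{\nu-2}$, and tempered families of $S^\nu$ to tempered families of $S^{\nu-2}$.

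Let $p_i$ be the coefficients of $P$. By \eqref{eq:coeff}, $(\si-z)\sharp q_\ell=e_\ell$, where $e_0=1$ and
$$e_\ell=-\sum_{i+j+l=\ell,\ j<\ell}C^{(l)}(p_i,q_j),\qquad\ell\geqslant1.$$
By induction on $\ell$, $Ge_\ell\in\mathcal W^{-\ell}$. The equation can be written $q_\ell=Ge_\ell+Kq_\ell$, so
$$q_\ell=\sum_{j<N}K^jGe_\ell+K^Nq_\ell.$$
By Proposition \ref{prop:tempered}, $\jap zK^Nq_\ell$ is tempered in $S^{-2N}$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{theo:main}]
Assume first that $s<0$ and $f(\la)=c^\pm|\la|^s$ for $\pm\la\geqslant1$. Integrate a word of weight $-\ell$ against $\pi^{-1}\bar\partial\tilde f$. The result has the form $F(\si;c_0,\dots,c_r)$, with $F$ multilinear in the $c_i$. Diagonalising the Hermitian matrix $\si(x,\xi)$, we see from \eqref{eq:HS} that $F$ only involves the divided differences of $f$ at $r$ eigenvalues.

For large $\xi$, these eigenvalues are outside $[-1,1]$. Then $F$ is a Cauchy integral of the holomorphic function $c^\pm(\pm z)^s$, $\pm\op{Re}z>0$, around the spectrum. This integral is a smooth function of the invertible Hermitian matrix $\si$, homogeneous of degree $s-r+1$. As $\si$ is elliptic, $F(\si;c_0,\dots,c_r)$ is a polyhomogeneous symbol of order
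$$m(s-r+1)+m(r-1)-\ell=ms-\ell.$$
The remainders in Lemma \ref{lem:words} integrate to elements of $S^{-N}$. So the $\ell$-th coefficient of $f(P)$ is in $\Sph^{ms-\ell}$.

Let now $f$ be any polyhomogeneous function of order $s<0$. For any $J$, it is a sum of $J$ functions of the previous kind, of degrees $s,s-1,\dots,s-J+1$, and of $(\la+i)^{-J}f_1$, with $f_1$ polyhomogeneous of order $s$. By \eqref{eq:fP}, the last function contributes an element of $\tP^{-mJ}$. Since $J$ is arbitrary and $m$ is an integer, the coefficients of $f(P)$ are again in $\Sph^{ms-\ell}$. We also know that $f(P)\in\tP^0$. By expanding its local symbols to a higher order $N'$, we get that each remainder $r_N$ is bounded in $S^{ms-N}$. Thus $f(P)\in\Psi^{ms}$.

For $s\geqslant0$, write $f=(\la+i)^Jf_1$ with $J>s$ and use Proposition \ref{prop:comp}.

Finally let $I$ be an interval with no endpoint in $\Si$. By (b), a fixed neighbourhood of the endpoints meets neither $\Si$ nor, for large $k$, $\spec P_k$. Choose a smooth $f$ equal to $1_I$ outside this neighbourhood. Then $1_I(P_k)-f(P_k)$ vanishes for large $k$ and is smoothing for every $k$, so it is residual.
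\end{proof}

\begin{prop}\label{prop:nocluster}
Assume that $M$ is connected and that $\om$ is degenerate at some point $x_0$. If $a<b$ are real numbers outside $\Si$, then $[a,b]\cap\Si=\emptyset$.
\end{prop}

\begin{proof}
Let $\pi\in S^{-\infty}$ be the symbol of $1_{[a,b]}(P)$, so that $\pi_x^\nabla=1_{[a,b]}(\si_x^\nabla)$. Choose $e\neq0$ in the kernel of $\om_{x_0}$. The kernel \eqref{eq:model} is a convolution in the direction $e$. After a Fourier transform in this direction, $\pi_{x_0}^\nabla$ is the direct integral over $t\in\R$ of the operators attached to the restrictions of $\pi_{x_0}$ to $\{\xi(e)=t\}$. These are projectors, they are norm continuous in $t$, and they tend to $0$ at infinity. So they vanish, and $\pi_{x_0}=0$.

The set $\{x:\pi_x=0\}$ is closed. It is open by \eqref{eq:beals}, since a projector of norm less than $1$ is zero. So $\pi=0$.
\end{proof}

\section{Norm estimates}\label{sec:norm}

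Set $\ga=\frac12$ if $\om$ has constant rank, and $\ga=\frac13$ otherwise.

\begin{prop}\label{prop:norm}
Uniformly for $b$ in a bounded subset of $S^{-1}$,
$$\|\Op(b)_k\|=\sup_{x\in M}\|b_x^\nabla\|+\bigo(k^{-\ga}).$$
\end{prop}

We will use the following consequence of the Cauchy--Schwarz inequality. If $(\chi_Z)_{Z\in\R^n}$ are real functions with $\int\chi_Z(X)^2dZ=1$ for all $X$, then
\begin{gather}\label{eq:average}
\Bigl\|\int\chi_ZT_Z\chi_Z\,dZ\Bigr\|\leqslant\sup_Z\|T_Z\|.
\end{gather}
The same holds for finite sums.

\begin{proof}
\emph{Reduction to $\R^n$.} By Lemma \ref{lem:remainder}, two elements of $\tP^{-1}$ with the same principal symbol differ by $\bigo(h)$ in norm. So we may choose the charts in \eqref{eq:Op} freely. In the constant rank case we take Darboux coordinates and a frame for which $\be$ is linear. Passing from the volume element of $M$ to the Lebesgue measure also costs $\bigo(h)$.

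By \eqref{eq:average}, $\|\Op(b)\|\leqslant\max_j\|\Op_{\be_j}(\chi_j^2b)\|+\bigo(h)$. The reverse inequality holds because $\Op_{\be_j}(\chi_j^2b)=\chi_j\Op(b)\chi_j+\bigo(h)$. So it suffices to prove the estimate for $\Op_\be(b)$ on $\R^n$.

\emph{Frozen operators.} Set $x=hX$, $\al(X)=h^{-1}\be(hX)$ and $\kappa=b^\vee$. Then $\Op_\be(b)$ is unitarily equivalent to the operator $B$ with kernel
$$K(X,Y)=e^{i\int_{[Y,X]}\al}\,\kappa(hX,u),\qquad u=X-Y.$$
Let $R=h^{-\ga}$, so that $R^{-2}=k^{-\ga}$. Fix a real even function $\chi\in\Ci_0(\R^n)$ with $\int\chi^2=1$. Let $Q_x(W)=\frac12\be''(x)(W,W)$, and let $\bar Q_x=\int Q_x(W)\chi(W)^2dW$ be its mean. For $Z\in\R^n$, define the affine one-form
$$\al_Z(X)=\al(Z)+\al'(Z)(X-Z)+hR^2\,\bar Q_{hZ},$$
and let $B_Z$ be the operator with kernel $K_Z(X,Y)=e^{i\int_{[Y,X]}\al_Z}\kappa(hZ,u)$. Since $d\al_Z=\om_{hZ}$, $B_Z$ is gauge equivalent to $b_{hZ}^\nabla$.

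We write $\nu(u)$ for any function $|u|^{\frac12-n}\jap u^{-N}$, with $N$ as large as we wish. We claim that for $X=Z+RW$ with $W\in\op{supp}\chi$,
\begin{align}
K(X,Y)&=e^{i\int_{[Y,X]}\al_Z}\bigl(\kappa(hZ,u)+R^{-1}\ell(hZ,W,u)\bigr)+\bigo(R^{-2}\nu(u)),\label{eq:freeze}\\
K_Z(X,Y)&=e^{i\int_{[Y,X]}\al}\bigl(\kappa(hX,u)-R^{-1}\ell(hX,W,u)\bigr)+\bigo(R^{-2}\nu(u)),\label{eq:unfreeze}
\end{align}
where $\ell$ and $\partial_x\ell$ are $\bigo(\nu(u))$, and
\begin{gather}\label{eq:mean}
\int\ell(x,W,u)\,\chi(W)^2\,dW=0.
\end{gather}

When $\ga=\frac13$, we have $hR^2=R^{-1}$ and $hR=R^{-2}$. By the Taylor formula,
$$\int_{[Y,X]}(\al-\al_Z)=R^{-1}\bigl(Q_{hZ}(W)-\bar Q_{hZ}\bigr)\cdot u+\bigo(R^{-2}\jap u^4),$$
and by \eqref{eq:L1}, $\kappa(hX,u)=\kappa(hZ,u)+\bigo(R^{-2}\nu)$. So \eqref{eq:freeze} holds with $\ell=i\bigl((Q_x(W)-\bar Q_x)\cdot u\bigr)\kappa(x,u)$. When $\ga=\frac12$, we have $\al_Z=\al$ and $hR=R^{-1}$, and \eqref{eq:freeze} holds with $\ell=W\cdot\partial_x\kappa(x,u)$. In both cases \eqref{eq:mean} is clear. Moreover $hX-hZ=\bigo(R^{-1})$ and $\int_{[Y,X]}(\al-\al_Z)=\bigo(R^{-1}\jap u^4)$, so \eqref{eq:unfreeze} follows from \eqref{eq:freeze}.

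\emph{Averaging.} Let $\chi_Z(X)=R^{-n/2}\chi((X-Z)/R)$. We have
\begin{gather}\label{eq:moments}
\begin{split}
\int\chi(W)\chi(W-u/R)\,dW&=1+\bigo(R^{-2}|u|^2),\\
\int\chi(W)\chi(W-u/R)\,\ell(x,W,u)\,dW&=\bigo(R^{-1}\nu(u)),
\end{split}
\end{gather}
the second line by \eqref{eq:mean}. The kernel of $\int\chi_ZB_Z\chi_Z\,dZ$ is
$$\int\chi(W)\chi(W-u/R)\,K_{X-RW}(X,Y)\,dW=K(X,Y)+\bigo(R^{-2}\nu(u)),$$
by \eqref{eq:unfreeze} and \eqref{eq:moments}. By Schur's test and \eqref{eq:average}, $\|B\|\leqslant\sup_Z\|B_Z\|+CR^{-2}$.

For the reverse inequality, fix $Z$. For $U\in\R^n$, let $t_U\psi(X)=e^{i\varphi_U(X)}\psi(X-U)$, where $\varphi_U$ is the linear function with $d\varphi_U=\al_Z-\al_Z(\cdot-U)$. Conjugation by the unitary operator $t_U$ changes a kernel $e^{i\int_{[Y,X]}\al_Z}F(X,Y)$ into $e^{i\int_{[Y,X]}\al_Z}F(X-U,Y-U)$. By \eqref{eq:freeze} and \eqref{eq:moments}, the operator
$$\int\chi_{Z+U}\,(t_UBt_U^{-1})\,\chi_{Z+U}\,dU$$
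has kernel $K_Z(X,Y)+\bigo(R^{-2}\nu(u))$. So $\|B_Z\|\leqslant\|B\|+CR^{-2}$.
\end{proof}

\begin{proof}[Proof of the estimates of Theorem \ref{theo:rate}]
On $E\oplus E$, consider the self-adjoint elliptic operator
$$T_z=\begin{pmatrix}0&(P-z)^*\\P-z&0\end{pmatrix}.$$
The distance from $0$ to the spectrum of $(T_z)_k$ is $d_k(z)$, so $(T_z+i)_k^{-1}$ has norm $(1+d_k(z)^2)^{-1/2}$. Let $b(z)$ be the $\sharp$-inverse of the symbol of $T_z+i$. For the same reason, $\sup_x\|b(z)_x^\nabla\|=(1+d(z)^2)^{-1/2}$.

Let $z$ stay in a compact set. By Proposition \ref{prop:family}, $b(z)$ is bounded in $S^{-m}$. So $(T_z+i)\Op(b(z))=1+\bigo(h)$ in norm, and $(T_z+i)^{-1}=\Op(b(z))+\bigo(h)$. By Proposition \ref{prop:norm},
$$(1+d_k(z)^2)^{-\frac12}=(1+d(z)^2)^{-\frac12}+\bigo(k^{-\ga}).$$
The result follows because $d$ is locally bounded.
\end{proof}

If $z\in\Si$, then $d(z)=0$, so $d_k(z)=\bigo(k^{-1/6})$. Thus (c) implies (a), and the proof of Theorem \ref{theo:main} is complete.

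\section{Schr\"odinger operators}\label{sec:schro}

Let $\pm iB_j(x)$, with $B_j(x)>0$, be the nonzero eigenvalues of $\om_x$ with respect to $g_x$. Let $B(x)\geqslant0$ be the least singular value of $\om_x$, and
$$\La(x)=V(x)+\tfrac12\textstyle\sum_jB_j(x).$$
The functions $B$ and $\La$ are continuous. The spectrum of the model operator of $H_k$ at $x$ is $\La(x)+\sum_jB_j(x)\N$ if $\om_x$ is nondegenerate, and $[\La(x),\infty)$ otherwise.

In a chart, the operators $\pi_j=-ih\nabla_{\partial_j}$ satisfy $[\pi_j,\pi_l]=i\om_{jl}$. Let $\mathcal J$ be the convex compact set of real antisymmetric matrices of operator norm at most $1$, and write $J\cdot\om=\sum J_{jl}\om_{jl}$. In an orthonormal basis,
\begin{gather}\label{eq:max}
\La=V+\max_{J\in\mathcal J}\tfrac14J\cdot\om.
\end{gather}
For $J\in\mathcal J$, the matrix $\Gamma=\frac12(1+iJ)$ is nonnegative. Let $\ac=\Gamma^{1/2}\pi$, a column of $n$ operators. If $\psi$ has compact support, the commutation relations give, for the Euclidean scalar products,
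\begin{gather}\label{eq:bochner}
\tfrac12\langle\pi\varphi,\pi\psi\rangle=\langle\ac\varphi,\ac\psi\rangle+\langle\tfrac14(J\cdot\om)\varphi,\psi\rangle.
\end{gather}
For the lower bound, we will not take the maximiser of \eqref{eq:max} at the centre of a small ball, but a matrix $J$ which is good on the whole ball.

\begin{lemme}\label{lem:lower}
$H_k\geqslant\min\La-Ck^{-1/2}$.
\end{lemme}

\begin{proof}
Let $\delta=k^{-1/4}$. In normal coordinates on a ball of radius $\delta$, the metric is Euclidean up to $\bigo(\delta^2)$. Let $\om^1$ and $V^1$ be the Taylor polynomials of degree one of $\om$ and $V$ at the centre. By \eqref{eq:max},
$$\min_{|x|\leqslant\delta}\ \max_{J\in\mathcal J}\ \bigl(\tfrac14J\cdot\om^1(x)+V^1(x)\bigr)\geqslant\min\La-C\delta^2.$$
The function in brackets is affine in $x$ and in $J$, and both variables range over compact convex sets. By the minimax theorem, there is a single $J\in\mathcal J$ such that
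$$\tfrac14J\cdot\om(x)+V(x)\geqslant\min\La-C\delta^2\qquad\text{for all }|x|\leqslant\delta.$$
By \eqref{eq:bochner}, $\langle H_k\psi,\psi\rangle\geqslant(\min\La-C\delta^2)\|\psi\|^2$ for $\psi$ supported in the ball.

Choose functions $\rho_j$ supported in such balls, with $\sum\rho_j^2=1$ and $\sum|d\rho_j|^2\leqslant C\delta^{-2}$. We conclude with the localisation formula
$$\langle H_k\psi,\psi\rangle=\sum_j\langle H_k\rho_j\psi,\rho_j\psi\rangle-\frac1{2k}\sum_j\|\psi\,d\rho_j\|^2,$$
since $k^{-1}\delta^{-2}=\delta^2=k^{-1/2}$.
\end{proof}

We turn to the existence of eigenvalues. The point of the next lemma is its uniformity in $x_0$, as the $B_j(x_0)$ may tend to zero at different speeds. We test the Landau states against the resolvent, through the quadratic form, so that no correction terms are needed.

\begin{lemme}\label{lem:landau}
For any $p\in\N$ there is $C$ such that for all $x_0\in M$ and all $k$,
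$$\dist\bigl(\La(x_0)+pB(x_0),\,\spec H_k\bigr)\leqslant Ck^{-\frac13}.$$
\end{lemme}

\begin{proof}
We may assume that $k$ is large. Set $\epsilon=h^{2/3}$, $\eta=\max(B(x_0),\epsilon)$ and $R=\eta^{-1/2}$. Then $hR\leqslant\epsilon$ and $hR^2\leqslant\epsilon^{1/2}$. If $B(x_0)<\epsilon$, it suffices to treat $p=0$, and we assume this. Let $\la=\La(x_0)+pB(x_0)$.

Use normal coordinates $x=hX$ at $x_0$ in which $\om_{x_0}$ is block diagonal, and the radial gauge. Then $\pi=\pi^0+\bigo(h|X|^2)$, where $\pi^0=-i\partial_X-\frac12\om_{x_0}(X,\cdot)$. Take a block diagonal $J$ realising the maximum in \eqref{eq:max} at $x_0$. Thus
$$\ac=\ac_0+r,\qquad\ac_0=\Gamma^{1/2}\pi^0,\qquad r=\bigo(h|X|^2),$$
with $r$ a multiplication operator. By \eqref{eq:bochner}, the model operator is $\ac_0^*\ac_0+\La(x_0)$.

Let $u$ be the normalised product of the following functions. In each plane where $B_j\geqslant\eta$, take the ground state $e^{-B_j|X_j|^2/4}$, which is killed by the corresponding components of $\ac_0$. In the other directions, take $e^{-\eta|X_j|^2/4}$. If $p>0$, then $\eta=B(x_0)$, and in one plane where $B_j=\eta$ we replace the ground state by its $p$-th excited state. Uniformly in $x_0$, for all $N$,
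\begin{gather}\label{eq:u}
\|(\ac_0^*\ac_0-pB(x_0))u\|\leqslant C\epsilon,\quad\|\jap{X/R}^Nu\|\leqslant C_N,\quad\|\jap{X/R}^N\ac_0u\|\leqslant C_NR^{-1}.
\end{gather}
As $R\leqslant h^{-1/3}$, we can cut off $u$ to $|X|\leqslant h^{-1/2}$ without affecting these bounds, and view it as a section of $L^k$.

Let $\delta=\min(1,\dist(\la,\spec H_k))$, assume $\delta>0$, and set $w=(H_k-\la)^{-1}u$. With $\|w\|_1=\|w\|+\|h\nabla w\|$, we have $\|w\|_1\leqslant C/\delta$. On $|X|\leqslant2h^{-1/2}$ the metric is Euclidean up to $\bigo(h)$. So by \eqref{eq:bochner}, for $\psi$ supported there,
\begin{gather}\label{eq:weak}
\langle u,\psi\rangle=\langle\ac w,\ac\psi\rangle+\langle Uw,\psi\rangle+\bigo(h\delta^{-1}\|\psi\|_1),
\end{gather}
where $U=\frac14J\cdot\om+V-\la=-pB(x_0)+\bigo(h|X|)$.

Let $\chi$ be the product of $\jap{X/R}^{-1}$ by a cutoff equal to $1$ for $|X|\leqslant h^{-1/2}$ and supported in $|X|\leqslant2h^{-1/2}$. Then $|\partial_X\chi|\leqslant CR^{-1}$ and $|U|\chi^2\leqslant CR^{-2}$. Taking $\psi=\chi^2w$ in \eqref{eq:weak}, we get
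\begin{gather}\label{eq:cacc}
\|\chi\,\ac w\|^2\leqslant C(R^{-2}\delta^{-2}+\delta^{-1}).
\end{gather}
Now take $\psi=u$ in \eqref{eq:weak}:
$$1=\langle w,(\ac_0^*\ac_0+U)u\rangle+\langle rw,\ac_0u\rangle+\langle\ac w,ru\rangle+\bigo(h/\delta).$$
By \eqref{eq:u}, the first term is $\bigo((\epsilon+hR)/\delta)$ and the second one is $\bigo(hR/\delta)$. By \eqref{eq:u} and \eqref{eq:cacc}, the third one is bounded by
$$ChR^2\|\chi\,\ac w\|\leqslant C(hR\,\delta^{-1}+hR^2\delta^{-1/2}).$$
So $1\leqslant C(\epsilon/\delta+(\epsilon/\delta)^{1/2})$, that is $\delta\leqslant C'\epsilon$.
\end{proof}

When $\om$ is degenerate everywhere, we use the free motion along its kernel.

\begin{lemme}\label{lem:beam}
Assume that $\om$ has constant rank $2r<n$ near $x_0$. For any $\la_1$ there is $C$ such that $\dist(\la,\spec H_k)\leqslant Ck^{-1/3}$ whenever $\La(x_0)\leqslant\la\leqslant\la_1$.
\end{lemme}

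\begin{proof}
Write $\la=\La(x_0)+\frac12v^2$. By Lemma \ref{lem:landau} with $p=0$, we may assume that $v\geqslant h^{1/3}$. By Darboux' theorem and a linear change of variables, there are coordinates
$$x=(x',x'',t)=h(X',X'',T)\in\R^{2r}\times\R^{n-2r-1}\times\R$$
centred at $x_0$ and orthonormal there, and a frame in which $\be$ is a linear one-form of $x'$ alone. So $\pi=(\pi',D_{X''},D_T)$, with $D=-i\partial$ and $\pi'$ acting on $X'$ only, and
$$H_k=\tfrac12\sum g^{jl}(x)\pi_j\pi_l+V(x)+h\sum b_j(x)\pi_j$$
with smooth functions $b_j$. Let $\psi_0(X')$ be the normalised Gaussian ground state of $H^0=\frac12|\pi'|^2+V(x_0)$. Let $H^1$ be the operator in $X'$ obtained from $\frac12\sum\partial_tg^{jl}(x_0)\pi_j\pi_l+\partial_tV(x_0)$ by replacing $D_{X''}$ by $0$ and $D_T$ by $v$.

On the space spanned by the $(\pi')^\al\psi_0$, $H^0$ is a harmonic oscillator, for which $\La(x_0)$ is a simple eigenvalue. So with $\mu=\langle H^1\psi_0,\psi_0\rangle\in\R$, there is $\psi_1$ in this space, polynomial in $v$, such that
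\begin{gather}\label{eq:corrector}
(H^0-\La(x_0))\psi_1+(H^1-\mu)\psi_0=0.
\end{gather}
Let $\ell=vh^{-2/3}$, let $\chi_1$ and $\chi_2$ be fixed nonzero test functions, and set
$$u=(\psi_0+hT\psi_1)(X')\,\chi_1(h^{1/3}X'')\,\varphi(T),\qquad\varphi(T)=\chi_2(T/\ell)\,e^{i(vT-h\mu T^2/2v)}.$$
Cutting off $u$ to the chart costs $\bigo(h^\infty)$.

On the support of $u$ we have $t=\bigo(h^{1/3})$ and $x''=\bigo(h^{2/3})$. The quantities $hT/v$ and $1/\ell$ are $\bigo(h^{1/3})$, while $v/\ell$ and $h/v$ are $\bigo(h^{2/3})$. So in $L^2$ norm, relative to the norm of $\varphi$,
$$(D_T-v)^j\varphi=\bigo(h^{j/3})\quad(j=1,2),\qquad\tfrac12D_T^2\varphi=(\tfrac12v^2-h\mu T)\varphi+\bigo(h^{2/3}).$$
Each $D_{X''}$ contributes a factor $h^{1/3}$, and $\psi_0$, $\psi_1$ are rapidly decreasing. Taylor expanding $g$ and $V$, we obtain, modulo $\bigo(h^{2/3})\|u\|$,
$$H_ku\equiv\bigl(H^0+\tfrac12v^2+hT(H^1-\mu)\bigr)u\equiv\la u,$$
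the last step by \eqref{eq:corrector}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:outer} and \eqref{eq:inner}]
We may assume that $M$ is connected. If $\om$ is nondegenerate everywhere, both estimates hold with $k^{-1/2}$ by \cite[Theorem 1.2]{Ch_spec}. So assume that $\om$ is degenerate at $x_*$. Since $\La(M)$ is an interval and $[\La(x_*),\infty)\subset\Si$, we have $\Si=[\min\La,\infty)$. Then \eqref{eq:outer} is Lemma \ref{lem:lower}.

For $\la\in\La(M)$, \eqref{eq:inner} is Lemma \ref{lem:landau} with $p=0$. It remains to treat $\max\La\leqslant\la\leqslant\la_1$. If $\om$ is nondegenerate at some point, choose $p$ such that $\La+pB\geqslant\la_1$ at that point. As $B(x_*)=0$, the continuous function $\La+pB$ takes the value $\la$, and Lemma \ref{lem:landau} applies. If $\om$ is degenerate everywhere, apply Lemma \ref{lem:beam} at a point where its rank is maximal.
\end{proof}

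\section{Optimality}\label{sec:examples}

\subsubsection*{The exponents $\frac13$ and $\frac16$}

Let $\mathbb T=\C/(\Z+i\Z)$ and let $S\to\mathbb T$ be a double cover branched over two points. The pull-back $\phi$ of $d\zeta$ is a holomorphic one-form with two simple zeros. Give $M=S\times\mathbb T$ a product K\"ahler metric, and set
$$\om=2\pi\op{Re}(\phi\wedge dy),$$
where $y$ is the complex coordinate of the second factor. This form is closed with periods in $2\pi\Z$, so $\frac1i\om$ is the curvature of a line bundle. It is self-dual, being the real part of a $(2,0)$-form. It vanishes on two tori, exactly to first order.

By a theorem of Marinescu and Savale \cite[Theorem 1]{MaSa}, which extends work of Montgomery \cite{Mo}, the first eigenvalue of $\nabla^*\nabla$ on $L^k\otimes F$ is then equivalent to $ck^{2/3}$ with $c>0$, for any fixed Hermitian bundle $F$ with a unitary connection. For $H_k=k^{-1}\Delta_k$ we have $\Si=[0,\infty)$, and the first eigenvalue has size $k^{-1/3}$. So \eqref{eq:inner} is optimal at $\la=0$, and the first estimate of Theorem \ref{theo:rate} is optimal at $z=-1$.

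The manifold $M$ is spin. Let $D_k$ be the Dirac operator twisted by $L^k$, and $P_k=k^{-1/2}D_k$. At a zero of $\om$, the model operator is the Euclidean Dirac operator, so $\Si=\R$. Since $\om$ is self-dual, its Clifford action vanishes on one of the half-spinor bundles. On this bundle, the Lichnerowicz formula gives $D_k^2=\nabla^*\nabla+\bigo(1)$. The nonzero spectrum of $D_k^2$ is the same on the two half-spinor bundles. So for some $c'>0$ and large $k$, $P_k$ has no eigenvalue in $(0,2c'k^{-1/6})$. The point $c'k^{-1/6}\in\Si$ is at distance at least $c'k^{-1/6}$ from $\spec P_k$.

\subsubsection*{The exponent $\frac12$}

In the constant rank case of Theorem \ref{theo:rate}, it suffices to compare $H_k$ and $H_k+k^{-1/2}$, which have the same symbol.

For \eqref{eq:outer}, let $M=\mathbb T_\zeta\times\mathbb T_y$ be flat and $L$ be trivial, with $\be=W_1\,dy_1+W_2\,dy_2$. Here $W=W_1+iW_2$ is a smooth function of $\zeta$, equal to $\zeta^3/3$ near $\zeta=0$. In this neighbourhood $B_1=B_2=|\zeta|^2$. Take $V=-\rho(\zeta)|\zeta|^2$, where $\rho$ is supported in the neighbourhood, $0\leqslant\rho\leqslant1$, and $\rho=1$ near $0$. Then $\min\Si=\min\La=0$.

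Let $u$ be the function $e^{-k|\zeta|^4/12}$, cut off near $\zeta=0$. It does not depend on $y$, so close to $\zeta=0$,
$$H_ku=\frac1{2k}\Bigl(-\partial_{\zeta_1}^2-\partial_{\zeta_2}^2+\frac{k^2|\zeta|^6}9\Bigr)u-|\zeta|^2u=-\tfrac13|\zeta|^2u.$$
As $u$ concentrates at the scale $|\zeta|\sim k^{-1/4}$, the first eigenvalue of $H_k$ is at most $-ck^{-1/2}$ for large $k$, with $c>0$.

To remove the potential, take the product with a torus of area $2\pi$ carrying a line bundle of curvature $\frac1i\,dx_1\wedge dx_2$. Use the metric $g+f(dx_1^2+dx_2^2)$, where $f=(2V+2C_0)^{-1}$ and $C_0$ is large. For the Bochner Laplacian of the product, $\min\Si=C_0$. If $\psi$ is in the lowest Landau level of the new torus, the Rayleigh quotient of $f^{-1/2}u\otimes\psi$ is that of $u$ for $H_k$, plus $C_0+\bigo(k^{-1})$. So \eqref{eq:outer} is optimal for $V=0$ as well.

\end{document}
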